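\documentclass[a4paper]{amsart}
\usepackage{amsthm,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[lemma]{Construction}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\uHom}{\underline{\Hom}}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\holim}{\operatorname{holim}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\GP}{\operatorname{GP}}
\newcommand{\uGProj}{\operatorname{\underline{GProj}}}
\renewcommand{\mod}{\operatorname{mod}}
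\newcommand{\op}{\mathrm{op}}
\newcommand{\lotimes}{\otimes^{\mathbf L}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\sfD}{\mathsf D}
\newcommand{\sfT}{\mathsf T}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\gam}{\varGamma}
\newcommand{\Si}{\Sigma}
\newcommand{\gp}{\gamma_{\fp}(\sfD)}

\title{Local Serre duality for finite projective algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an algebra that is finite and projective over a commutative noetherian ring, and $\fp$ a homogeneous prime of a finitely generated ring acting through Hochschild cohomology. An object in the $\fp$-local $\fp$-torsion part of the bounded derived category of $A$ is shown to have a Serre dual exactly when its cohomology is finitely generated at $\fp$. The dual is computed from the Nakayama functor, and no Gorenstein hypothesis is needed. For finite dimensional Gorenstein algebras this gives the exact range of validity of a duality stated by Benson, Iyengar, Krause, and Pevtsova, which fails without a finiteness condition. It also yields local duality for finite flat group schemes over any noetherian base.
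\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is Serre duality in the local pieces of the derived category of an algebra. Let $k$ be a commutative noetherian ring and $A$ a $k$-algebra that is finitely generated and projective as a $k$-module; any finite dimensional algebra over a field is an example. Set $\sfD:=\sfD^{\mathrm b}(\mod A)$. When $k$ is a field, results of Happel \cite{Ha87,Ha91} show that the functor $\Hom_k(\Hom_\sfD(X,-),k)$ is representable precisely when $X$ is perfect, and that it is then represented by $\Hom_k(A,k)\lotimes_AX$; see also \cite{Chen}. We prove an analogue of both assertions at every prime ideal of a ring of cohomology operators.

Fix a finitely generated, non-negatively graded, graded-commutative $k$-algebra $R$ with a homomorphism $R\to\HH^*(A/k)$, and any homogeneous prime $\fp$ of $R$. Let $\fq$ be the contraction of $\fp$ to $k$, and let $d$ be the transcendence degree of $R/\fp$ over $k/\fq$. Over a field, $d$ is the Krull dimension of $R/\fp$. Write $I(\fp)$ for the graded injective hull of $R/\fp$ and $E$ for the injective hull of the $k$-module $k/\fq$. The Nakayama functor and its soft truncations are
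\[
\nu X:=\Hom_k(A,E)\lotimes_AX\qquad\text{and}\qquad \nu_nX:=\tau^{\geqslant -n}\nu X\,.
\]

Let $\sfD_\fp$ be the category with the objects of $\sfD$ and graded morphisms $\Ext^*_A(X,Y)_\fp$. Its objects annihilated by a power of $\fp$ form a full subcategory $\gp$, whose idempotent completion is denoted $\gp^\natural$. A \emph{Serre dual} of $X\in\gp$ is an object of $\gp^\natural$ representing the functor $\Hom_R(\Ext^*_A(X,-),I(\fp))$ on $\gp$. A \emph{Serre functor} is an autoequivalence that provides such duals, naturally in $X$.

We call $X\in\sfD$ \emph{$\fp$-finite} if the $R_\fp$-module $\Ext^*_A(X,M)_\fp$ is finitely generated for each $M\in\mod A$. Over a field it suffices to test $M=A/\rad A$.

\begin{theorem}
\label{thm:main1}
An object $X$ of $\gp$ has a Serre dual if and only if it is $\fp$-finite. For such $X$, and all $Y$ in $\gp$, there are natural isomorphisms
\[
\Hom^*_R(\Ext^*_A(X,Y),I(\fp))\cong\varprojlim_n\,\Ext^*_A(Y,\Si^{-d}\nu_nX)_\fp\,.
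\]
The category $\gp^\natural$ has a Serre functor if and only if its graded morphism modules have finite length over $R_\fp$.
\end{theorem}

Happel's results are the case where $R=k$ is a field. The limit can be dropped when $\nu X$ has bounded cohomology, as it does when $A$ is Gorenstein. The Serre dual is then $\Si^{-d}\nu X$.

The second result allows $X$ to be non-torsion and the other variable to be large. It takes place in the homotopy category $\sfT$ of complexes of injective $A$-modules, and involves the local cohomology functor $\gam_\fp$ of \cite{BIK08}.

\begin{theorem}
\label{thm:main2}
If $X\in\sfD$ is $\fp$-finite, there is an isomorphism, natural in $N\in\sfT$,
\[
\Hom_R(\Hom^*_\sfT(X,N),I(\fp))\cong\Hom_\sfT\bigl(N,\Si^{-d}\gam_\fp\holim_n(\nu_nX)_\fp\bigr)\,.
\]
Suppose $\nu X$ has bounded cohomology, so that the object on the right is $\Si^{-d}\gam_\fp\nu X$. Then the isomorphism is natural also in $X$, and such an isomorphism exists only if $X$ is $\fp$-finite.
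\end{theorem}

The starting point for this work is a paper of Benson, Iyengar, Krause, and Pevtsova. In \cite[Theorems~1.1 and 1.2]{BIKP} they state these dualities when $k$ is a field, $A$ is Gorenstein, $R^0=k$, and $\fp\ne R^{\geqslant1}$. All four restrictions are removed here. On the other hand, their statements carry no finiteness hypothesis, and in that generality they are false. They fail for the Klein four group (Example~\ref{ex:klein}), and can fail even for $R=k\oplus\HH^{\geqslant1}(A/k)$ (Example~\ref{ex:tensor}). Corollary~\ref{cor:stable} identifies the modules for which they hold; under the condition (Fg) of \cite{EHSST} they hold for all modules.

Without the Gorenstein property, the Serre duality on the singularity category used in \cite{BIKP} is not available. Instead we adjoin $d$ graded variables to $A$, and realise the localised cohomology of $X$ by a differential graded module over the resulting algebra. This dg module is a union of finitely generated ones, whose duals are the localisations of the $\Si^{-d}\nu_nX$. When $X$ is $\fp$-finite, the union becomes essentially constant, up to homotopy, after taking a Koszul object and reducing modulo the radical. That is enough to deduce the duality.

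Adjoining variables is a variant of the generic point technique of \cite{BIKP18,BIKP19}, and our model for the dual extends a formula of Krause and Le \cite{KL}. Over a field, local duality is due to Benson and Greenlees \cite{BG} for finite groups, and was extended to finite group schemes in \cite{BIKP19}. Barthel, Heard, and Valenzuela \cite{BHV} treat commutative ring spectra, and Pol and Williamson \cite{PW} treat cochains on classifying spaces with regular coefficients. Iyengar and Krause \cite{IK} prove local duality for Gorenstein algebras over a noetherian base, at primes of the base ring. Their main theorem concerns Tate cohomology and is not contained in ours.

\section{Finite projective algebras}

The notation of the introduction is in force throughout. Complexes are graded cohomologically, $\cHom$ denotes the Hom complex, and tensor products are totalised by direct sums. The ring $k$ acts centrally on bimodules. Over a graded ring all elements, modules, and localisations are homogeneous; $\Hom$ denotes maps of degree zero and $\Hom^*$ maps of all degrees.

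The ring $R$ is finite over its even part $R'$, and $\fp$ is the only prime over $\fp':=\fp\cap R'$. Comparing socles gives $\Hom^*_{R'}(R,I(\fp'))\cong I(\fp)$. Hence passing from $R$ to $R'$ changes neither the hypotheses of the theorems nor the functors to be represented. In the proofs we therefore assume that $R$ is concentrated in even degrees.

\subsection*{The homotopy category of injectives}
The category $\sfT$ is compactly generated, and injective resolution identifies $\sfD$ with its compact objects \cite[Proposition~2.3]{Kr}. The inclusion of $\sfT$ into the homotopy category of all $A$-modules has a left adjoint $\lambda$, which is injective resolution on bounded below complexes \cite[\S3]{IK}. We view a complex $N$ as an object of $\sfT$ through $\lambda$.

For $X\in\sfD$ choose a bounded above resolution $P\to X$ by finitely generated projective modules, and set
\[
X^\dagger:=\cHom_A(P,A)\qquad\text{and}\qquad h_X(N):=H^*(X^\dagger\otimes_AN)\,.
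\]
If $N$ is bounded below, then $h_X(N)=\Ext^*_A(X,N)$. In general $h_X(N)$ is the colimit of its values on the brutal truncations $N^{\geqslant-n}$.

\begin{lemma}
For any complex $N$ there is a natural isomorphism
\[
h_X(N)\cong\Hom^*_\sfT(X,\lambda N)\,.
\]
\end{lemma}

\begin{proof}
For complexes of injectives this is proved in \cite[\S2]{IK}. It remains to see that $h_X(N)\to h_X(\lambda N)$ is bijective. This is clear for $N$ bounded below. Any $N$ is the homotopy colimit of the $N^{\geqslant-n}$, and $h_X$ and $\lambda$ preserve coproducts.
\end{proof}

\subsection*{The action of Hochschild cohomology}
Call a complex of $A$-bimodules \emph{biprojective} if it is bounded and its terms are finitely generated projective on each side. If such a complex $B$ is acyclic, then $B\otimes_AN^{\geqslant-n}$ is acyclic and bounded below. Thus $h_X(B\otimes_AN)=0$ for all $X$, and $\lambda(B\otimes_AN)=0$. The functor $B\mapsto\lambda(B\otimes_AN)$ is therefore defined on the derived category of biprojective complexes. The graded endomorphism ring of $A$ in that category is $\HH^*(A/k)$, and this makes $\sfT$ an $R$-linear category.

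Explicitly, truncating the bar resolution represents $x\in R$ by chain maps
\begin{equation}
\label{eq:roof}
A\xleftarrow{\ \epsilon\ }B\xrightarrow{\ \xi\ }\Si^{|x|}A
\end{equation}
with $B$ biprojective and $\epsilon$ a quasi-isomorphism.

\begin{lemma}
\label{le:action}
For any complex $N$, the map $\epsilon$ induces isomorphisms
\[
h_X(B\otimes_AN)\cong h_X(N)\cong h_X(\cHom_A(B,N))\,.
\]
Under these, both maps induced by $\xi$ are multiplication by $x$.
\end{lemma}

\begin{proof}
Passing to the colimit over the $N^{\geqslant-n}$, we may assume $N$ is bounded below. The outer terms are then $\Ext^*_A(X,B\otimes_AN)$ and $\Ext^*_A(B\otimes_AX,N)$. The maps induced by $\xi$ are the actions of $x$ through $N$ and through $X$, and these agree.
\end{proof}

\subsection*{Koszul bimodules}
Choose elements of $R$ generating an ideal with radical $\fp$, represent each as in \eqref{eq:roof}, and let $K$ be the tensor product over $A$ of the cones of the maps $\Si^{-|x|}B\to A$; compare \cite{EHSST}. We call the biprojective complex $K$ a \emph{Koszul bimodule}. For $Y\in\sfD$, the complex $K\otimes_AY$ arises from $Y$ by taking the cones of the chosen elements in turn. It has the following properties.
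\begin{enumerate}[\quad\rm(K1)]
\item A power of $\fp$ annihilates $K\otimes_AY$ in $\sfD$.
\item Each $Y\in\gp$ is a summand, in $\sfD_\fp$, of $K\otimes_AY$ for some $K$.
\end{enumerate}
For (K1) see \cite[Lemma~5.11]{BIK08}. For (K2) choose elements that annihilate $Y$ in $\sfD_\fp$, so that all the cones split.

\subsection*{The Nakayama functor}
Set $\omega:=\Hom_k(A,E)$, and let $X^\dagger_n:=\tau^{\leqslant n}X^\dagger$ be the soft truncation. This is a bounded subcomplex of $X^\dagger$ with finitely generated terms, and it is functorial in $X$ up to homotopy. Since $\omega\otimes_AP\cong\cHom_k(X^\dagger,E)$, we can take
\[
\nu_nX=\cHom_k(X^\dagger_n,E)\,,\qquad\text{and one has}\qquad H^{-i}(\nu X)=\Hom_k(\Ext^i_A(X,A),E)\,.
\]
When $\nu X$ has bounded cohomology, we regard it as the object $\nu_nX$ of $\sfT$, for $n\gg0$. This happens whenever $\Ext^*_A(X,A)$ is finitely generated over $R$, because $R^{\geqslant1}$ annihilates the object $A$.

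\section{Localisation and finiteness}

We recall the localisation functors of \cite{BIK08,BIK11}, and then prove the lemmas that make $\fp$-finiteness necessary for duality.

\subsection*{Local cohomology}
An object $N\in\sfT$ is \emph{$\fp$-local}, or \emph{$\fp$-torsion}, if the $R$-modules $h_Y(N)$ are so for all $Y\in\sfD$. The inclusion of the subcategory $\sfT_\fp$ of $\fp$-local objects has a left adjoint $N\mapsto N_\fp$, and $h_Y(N_\fp)=h_Y(N)_\fp$. Let $\gam_\fp\sfT$ consist of the objects that are both $\fp$-local and $\fp$-torsion. Its inclusion into $\sfT_\fp$ has a right adjoint, whose value on $N_\fp$ is $\gam_\fp N$. The category $\gam_\fp\sfT$ is compactly generated, and $Y\mapsto Y_\fp$ identifies $\gp^\natural$ with its compact objects; see \cite[Proposition~2.7]{BIK11} and \cite[\S7]{BIKP19}. Adjunction gives
\begin{equation}
\label{eq:gamma}
h_Y(\gam_\fp N)\cong h_Y(N)_\fp\qquad\text{for $Y\in\gp$.}
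\end{equation}

\subsection*{Injective cohomology objects}
Write $H^\vee:=\Hom^*_R(H,I(\fp))$. For $X\in\sfD$, Brown representability provides a $\fp$-local object $T_\fp X$ with
\begin{equation}
\label{eq:T}
\Hom^*_\sfT(N,T_\fp X)\cong h_X(N)^\vee\,.
\end{equation}
This defines an additive functor $T_\fp\colon\sfD_\fp\to\sfT$.

\begin{lemma}
\label{le:split}
A morphism $f\colon T_\fp X\to N$ with $h_X(f)$ injective is a split monomorphism.
\end{lemma}

\begin{proof}
By \eqref{eq:T} the map $\Hom_\sfT(f,T_\fp X)$ is surjective.
\end{proof}

\begin{lemma}
\label{le:finite}
An object $X\in\sfD$ is $\fp$-finite if and only if
\begin{enumerate}[\quad\rm(1)]
\item $T_\fp X$ is $\fp$-torsion, and
\item $\Ext^*_A(X,Y)_\fp$ has finite length over $R_\fp$ for each $Y\in\gp$.
\end{enumerate}
Condition {\rm(1)} is automatic when $X$ is in $\gp$.
\end{lemma}

\begin{proof}
Set $W(Y):=\Ext^*_A(X,Y)^\vee\cong h_Y(T_\fp X)$. The last assertion is clear from this formula. If $X$ is $\fp$-finite, then $\Ext^*_A(X,Y)_\fp$ is finitely generated for all $Y\in\sfD$, which gives (1) and (2).

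Assume (1) and (2). Let $Y'$ be the cone of some $r\in\fp$ on $Y\in\sfD$, and suppose $W(Y')$ is artinian over $R_\fp$. Up to a shift, the kernel of $r$ on $W(Y)$ is a quotient of $W(Y')$, so the socle of $W(Y)$ has finite length. Being $\fp$-torsion, $W(Y)$ is then artinian. Now $W(K\otimes_AY)$ has finite length by (2) and (K1), so descending induction on the number of cones shows that $W(Y)$ is artinian for all $Y$. Distinct submodules of $\Ext^*_A(X,Y)_\fp$ have distinct annihilators in $W(Y)$, so this module is noetherian.
\end{proof}

\begin{lemma}
\label{le:count}
Let $X\in\sfD$ and $Y\in\gp$, and let $N$ be a bounded complex with $N_\fq$ countably generated over $k_\fq$. If $\Ext^*_A(X,Y)^\vee$ embeds in $\Ext^*_A(Y,N)_\fp$, then $\Ext^*_A(X,Y)_\fp$ has finite length.
\end{lemma}

\begin{proof}
Set $H:=\Ext^*_A(X,Y)_\fp$. A power of $\fp$ annihilates $H$, so it suffices to show that $V:=H/\fp H$ has finite rank over the graded field $\kappa:=R_\fp/\fp R_\fp$. Its dual $V^\vee=\Hom^*_\kappa(V,\kappa)$ embeds in $\Ext^*_A(Y,N)_\fp$.

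Suppose $\fp\supseteq R^{\geqslant1}$. Then localisation inverts only elements of degree zero. Hence $V$ and $V^\vee$ are both bounded below, and each $V^j$ is finite dimensional over $\kappa=\kappa^0$. Thus $V$ has finite rank.

Otherwise $\kappa$ has a unit of positive degree. If $V$ has infinite rank, then some $V^j$ is infinite dimensional over $\kappa^0$, and $(V^\vee)^{-j}=\Hom_{\kappa^0}(V^j,\kappa^0)$ has uncountable dimension. This is impossible, for $\Ext^*_A(Y,N)_\fp$ is countably generated over the noetherian ring $R_\fp$, and hence so are its submodules.
\end{proof}

\section{Generic points}

In this section we construct a morphism from $T_\fp X$ to the tower $\Si^{-d}(\nu_nX)_\fp$. No finiteness hypothesis is needed for this.

\begin{construction}
\label{con:generic}
Choose $x_1,\dots,x_d$ in $R$ whose images form a transcendence basis of $R/\fp$ over $k/\fq$. Map $k[t]:=k[t_1,\dots,t_d]$ to $R$ by $t_i\mapsto x_i$, where $|t_i|=|x_i|$. Let $S$ be the set of homogeneous elements of $k[t]$ outside $\fq k[t]$; its image avoids $\fp$. Set
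\[
Q:=S^{-1}k[t]\,,\qquad \bar Q:=Q/\fq Q\,,\qquad (-)_Q:=-\otimes_kQ\,,\qquad\Lambda:=A_Q\,.
\]
The graded local ring $Q$ is flat over $k$, and $\bar Q$ is its graded residue field. We regard $\Lambda$ as a dg algebra with zero differential. A dg $\Lambda$-module $M$ is in particular a complex of $A$-modules, and $h_X(M)$ is a module over $R\otimes_kQ$.

Represent $x_i$ by $(B_i,\epsilon_i,\xi_i)$ as in \eqref{eq:roof}, and define dg $\Lambda$-bimodules
\[
L_i:=\cone\bigl(\epsilon_i\otimes1-\xi_i\otimes t_i^{-1}\colon (B_i)_Q\lra\Lambda\bigr)\,,\qquad L:=L_1\otimes_\Lambda\cdots\otimes_\Lambda L_d\,.
\]
As a graded module, $L$ is finitely generated projective on each side. The canonical maps $\Lambda\to L_i$ and the composites $L_i\to\Si(B_i)_Q\xrightarrow{\epsilon_i}\Si\Lambda$ give bimodule maps
\[
\Lambda\lra L\qquad\text{and}\qquad L\lra\Si^d\Lambda\,.
\]
\end{construction}

\begin{lemma}
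\label{le:Q}
The following statements hold.
\begin{enumerate}[\quad\rm(1)]
\item The graded field $\kappa=R_\fp/\fp R_\fp$ is finite over $\bar Q$, and $S^{-1}H=H_\fp$ for each $\fp$-torsion $R$-module $H$.
\item The $Q$-module $E_Q$ is the injective hull of $\bar Q$.
\item There is a map $\Hom_R(H,I(\fp))\to\Hom_Q(S^{-1}H,E_Q)$, natural in the $R$-module $H$, that is bijective when $H$ is $\fp$-torsion.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The domain $S^{-1}(R/\fp)$ is generated over $\bar Q$ by finitely many algebraic elements. It is therefore finite over $\bar Q$, hence a graded field, hence equal to $\kappa$. So each element of $R\setminus\fp$ is invertible in $S^{-1}(R/\fp^m)$ for all $m$.

(2) The module $E_Q$ is $\fq$-torsion, and $\Ext^i_Q(\bar Q,E_Q)\cong\Ext^i_k(k/\fq,E)_Q$ is $\bar Q$ for $i=0$ and zero for $i>0$.

(3) The functor $\Hom_Q(S^{-1}(-),E_Q)$ is exact, and it is represented by the $R$-module $I':=\Hom^*_{k[t]}(R,E_Q)$. Thus $I'$ is injective, and so is its $\fp$-torsion submodule $I$. By (1) the module $I$ is $\fp$-local, with socle $\Hom^*_{\bar Q}(\kappa,\bar Q)$. This socle has rank one over $\kappa$ and is nonzero in degree zero, so $I\cong I(\fp)$. The inclusion $I\subseteq I'$ induces the required map.
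\end{proof}

\begin{lemma}
\label{le:L}
For $Y\in\sfD$ and any complex $N$, the maps in Construction~\ref{con:generic} induce natural isomorphisms of $R\otimes_kQ$-modules
\[
h_Y(L\otimes_AN)\cong S^{-1}h_Y(N)\cong h_Y(\Si^d\cHom_\Lambda(L,N_Q))\,.
\]
\end{lemma}

\begin{proof}
Set $y_i:=1-x_i\otimes t_i^{-1}$. For a dg $\Lambda$-module $M$ there are exact triangles
\begin{gather*}
B_i\otimes_AM\lra M\lra L_i\otimes_\Lambda M\lra\,,\\
M\lra\cHom_A(B_i,M)\lra\Si\cHom_\Lambda(L_i,M)\lra\,.
\end{gather*}
By Lemma~\ref{le:action}, the first map in each induces multiplication by $y_i$ on $h_Y(M)$. If this is injective, then $h_Y$ takes both third terms to $h_Y(M)/y_ih_Y(M)$.

Set $H:=h_Y(N)$. Then $h_Y(N_Q)=H_Q$ is a localisation of $H[t]$. Taken in any order, each $t_i-x_i$ is injective on $H[t]$ modulo the preceding ones, and the final quotient is $H$. The same is therefore true of the $y_i$ on $H_Q$, with final quotient $S^{-1}H$. Now apply the previous paragraph $d$ times.
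\end{proof}

For $X\in\sfD$ consider the dg $\Lambda$-modules
\[
J:=\cHom_Q(X^\dagger\otimes_AL,E_Q)\qquad\text{and}\qquad J_n:=\cHom_Q(X^\dagger_n\otimes_AL,E_Q)\,.
\]
Restriction gives compatible maps $J\to J_{n+1}\to J_n$.

\begin{proposition}
\label{pr:model}
There are morphisms in $\sfT$, natural in $X$ and compatible in $n$,
\[
T_\fp X\xrightarrow{\ \alpha\ }J\lra J_n\xleftarrow{\ \beta_n\ }\Si^{-d}\nu_nX
\]
with the following properties.
\begin{enumerate}[\quad\rm(1)]
\item If a power of $\fp$ annihilates $Z\in\sfD$, then $h_Z(\alpha)$ is bijective.
\item For each $Y\in\sfD$, the map $h_Y(\beta_n)$ is localisation at $S$.
\end{enumerate}
\end{proposition}

\begin{proof}
For any complex $N$ adjunction gives
\[
\cHom_A(N,J)\cong\cHom_Q(X^\dagger\otimes_AL\otimes_AN,E_Q)\,.
\]
This is exact in $N$, so $J$ is a complex of injective $A$-modules. Taking cohomology and using Lemma~\ref{le:L}, one gets
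\[
\Hom_\sfT(N,J)\cong\Hom_Q(S^{-1}h_X(N),E_Q)\,.
\]
Thus \eqref{eq:T}, Lemma~\ref{le:Q}(3), and Yoneda's lemma yield $\alpha$, together with (1).

The complex $X^\dagger_n$ is bounded and finitely generated, and $Q$ is flat, so
\[
J_n\cong\cHom_\Lambda\bigl(L,\cHom_k(X^\dagger_n,E_Q)\bigr)\cong\cHom_\Lambda(L,(\nu_nX)_Q)\,.
\]
The maps $\nu_nX\to(\nu_nX)_Q$ and $L\to\Si^d\Lambda$ induce $\beta_n$, and (2) is Lemma~\ref{le:L}.
\end{proof}

By (2) the morphism $(\beta_n)_\fp$ is invertible. We obtain compatible morphisms
\begin{equation}
\label{eq:theta}
\theta_n\colon T_\fp X\lra(J_n)_\fp\cong\Si^{-d}(\nu_nX)_\fp\,,
\end{equation}
natural in $X\in\sfD$.

\section{Local duality}

A tower $(H_n)$ of graded modules is \emph{pro-zero} if for each $n$ the map $H_m\to H_n$ vanishes for some $m\ge n$. Such towers form a Serre subcategory. A map of towers is a \emph{pro-isomorphism} if its kernel and cokernel are pro-zero. If $H\to(H_n)$ is a pro-isomorphism from a constant tower, then $H\cong\varprojlim H_n$ and $\varprojlim^1H_n=0$, and $H\to H_n$ is injective for $n\gg0$.

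Both theorems from the introduction rest on the next result.

\begin{theorem}
\label{thm:pro}
Let $X\in\sfD$ be $\fp$-finite and $Y\in\gp$. The morphisms \eqref{eq:theta} induce a pro-isomorphism
\[
\Ext^*_A(X,Y)^\vee\lra\bigl(\Ext^*_A(Y,\Si^{-d}\nu_nX)_\fp\bigr)_n\,.
\]
\end{theorem}

\begin{proof}
The map is natural for $Y$ in $\sfD_\fp$. By (K2) we may thus replace $Y$ by $Z:=K\otimes_AY$, for a Koszul bimodule $K$. In view of (K1), Proposition~\ref{pr:model}, and Lemma~\ref{le:Q}(1), we have to show that
\begin{equation}
\label{eq:goal}
h_Z(J)\lra(h_Z(J_n))_n
\end{equation}
is a pro-isomorphism. Consider the right dg $\Lambda$-modules
\[
F_\infty:=X^\dagger\otimes_AL\otimes_AK\qquad\text{and}\qquad F_n:=X^\dagger_n\otimes_AL\otimes_AK\,.
\]
The $F_n$ are finitely generated, and their colimit $F_\infty$ is projective as a graded module. For a bounded complex $U$ of $A$-bimodules and $n\le\infty$, set
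\[
\Phi_n(U):=Y^\dagger\otimes_A\cHom_{\Lambda^\op}(F_n,U_Q)\,,\qquad C_n(U):=\cone\bigl(\Phi_\infty(U)\to\Phi_n(U)\bigr)\,.
\]
Call $U$ \emph{good} if the tower $H^*C_n(U)$ is pro-zero.

Since $K$ is biprojective, $Z^\dagger\otimes_AN\cong Y^\dagger\otimes_A\cHom_A(K,N)$ for any complex $N$. Moreover, adjunction gives
\[
\cHom_A(K,J_n)\cong\cHom_Q(F_n,E_Q)\cong\cHom_{\Lambda^\op}(F_n,\omega_Q)\,,
\]
and likewise for $J$. So \eqref{eq:goal} is the map $H^*\Phi_\infty(\omega)\to(H^*\Phi_n(\omega))_n$, and the task is to prove that $\omega$ is good.

\begin{claim}
\label{cl:exact}
In a short exact sequence of bounded complexes of bimodules, if two terms are good, so is the third. A bounded complex with good cohomology bimodules is good.
\end{claim}

The functor $\Phi_\infty$ is exact. Ignoring differentials, the inclusion $X^\dagger_n\to X^\dagger_{n+1}$ factors through the projective module $\bigoplus_{j\le n}(X^\dagger)^j$. Hence $\Phi_{n+1}\to\Phi_n$ factors through an exact functor to graded modules. It follows that $(C_n)_n$ takes a short exact sequence to a sequence of towers that is exact modulo pro-zero towers. The long exact cohomology sequence in the quotient category gives the first assertion. The second follows, because a bounded complex has a finite filtration whose subquotients are contractible or are shifts of its cohomology bimodules.

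\medskip

Let $\fj$ be the kernel of $A\to A_\fq/\rad A_\fq$, and set $\bar A:=A/\fj$ and $\bar\Lambda:=\bar A_Q$.

\begin{claim}
\label{cl:simple}
A bimodule $U$ with $U\fj=0$ is good.
\end{claim}

The ring $\bar\Lambda$ is a finite product of matrix rings over rings $\Delta\otimes_{k(\fq)}\bar Q$, where $\Delta$ is a division algebra finite over the residue field $k(\fq)$. Each such ring is a localisation of the domain $\Delta[t]$ and is finite over $\bar Q$, so it is a graded division ring. Thus all graded $\bar\Lambda$-modules are projective, and $H^*$ is an equivalence from the homotopy category of right dg $\bar\Lambda$-modules to the category of right graded modules.

Set $\bar F_n:=F_n\otimes_A\bar A$ and $V_n:=H^*(\bar F_n)$. As $U\fj=0$, one has
\[
\Phi_n(U)=Y^\dagger\otimes_A\cHom_{\bar\Lambda^\op}(\bar F_n,U_Q)\,.
\]
There is therefore an additive contravariant functor $\Psi$ on graded $\bar\Lambda$-modules with $H^*\Phi_n(U)\cong\Psi(V_n)$, compatibly for all $n\le\infty$.

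For $n<\infty$ the modules $V_n$ are finitely generated, and their colimit is
\[
V_\infty=h_X(L\otimes_AK\otimes_A\bar A)\cong\Ext^*_A(X,K\otimes_A\bar A)_\fp\,,
\]
by Lemmas~\ref{le:L} and \ref{le:Q}(1). Since $X$ is $\fp$-finite, this has finite length over $R_\fp$, so it is finitely generated over $Q$. Hence $V_m\to V_\infty$ is surjective for some $m$. A section of this map gives compatible decompositions $V_n=V_\infty\oplus W_n$ for $n\ge m$, where $W_n$ is the kernel of $V_n\to V_\infty$. The $W_n$ are finitely generated and have colimit zero, so each maps to zero at some later stage. Therefore $\Psi(V_n)=\Psi(V_\infty)\oplus\Psi(W_n)$, and the tower $\Psi(W_n)$ is pro-zero. This proves the claim.

\begin{claim}
The bimodule $\omega$ is good.
\end{claim}

If a bimodule $U$ is annihilated by $\fq$, then $(U\fj^i)_Q=0$ for $i\gg0$. The filtration by the $U\fj^i$ and Claims~\ref{cl:exact} and \ref{cl:simple} show that $U$ is good.

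Let $a_1,\dots,a_s$ generate $\fq$. Set $U_0:=\omega$ and let $U_i$ be the cone of $a_i$ on $U_{i-1}$. The cohomology of the Koszul complex $U_s$ is annihilated by $\fq$, so $U_s$ is good. Suppose $U_i$ is good. As $C_n(U_i)$ is the cone of $a_i$ on $C_n(U_{i-1})$, the element $a_i$ acts invertibly on the tower $H^*C_n(U_{i-1})$, modulo pro-zero towers. It also acts nilpotently. Indeed a power of $\fq$ annihilates $Z$, so a power independent of $n$ annihilates $H^*C_n(\omega)$, and the same then holds for $H^*C_n(U_{i-1})$. Thus $U_{i-1}$ is good. Descending induction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Let $X$ be $\fp$-finite. The $\theta_n$ lift to a morphism from $T_\fp X$ to the $\fp$-local object $\Si^{-d}\holim_n(\nu_nX)_\fp$. Since $T_\fp X$ is in $\gam_\fp\sfT$ by Lemma~\ref{le:finite}, this morphism factors uniquely through
\[
\theta\colon T_\fp X\lra\Si^{-d}\gam_\fp\holim_n(\nu_nX)_\fp\,.
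\]
By Theorem~\ref{thm:pro}, \eqref{eq:gamma}, and the Milnor sequence, $h_Y(\theta)$ is bijective for each $Y\in\gp$. These objects generate $\gam_\fp\sfT$, so $\theta$ is invertible. Now apply \eqref{eq:T}.

Suppose $\nu X$ has bounded cohomology. Then $\theta$ is induced by $\theta_n$ for $n\gg0$, so it is natural in $X$. Conversely, an isomorphism as in the statement gives $T_\fp X\cong\Si^{-d}\gam_\fp\nu X$. Thus $T_\fp X$ is $\fp$-torsion, and by \eqref{eq:gamma} one has
\[
\Ext^*_A(X,Y)^\vee\cong\Ext^*_A(Y,\Si^{-d}\nu_nX)_\fp\qquad\text{for $Y\in\gp$ and $n\gg0$.}
\]
The $k_\fq$-module $E$ is countably generated, and hence so is $\nu_nX$. Lemmas~\ref{le:count} and \ref{le:finite} show that $X$ is $\fp$-finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
Suppose $X$ has a Serre dual. It is a summand of some $N\in\gp$, so $\Ext^*_A(X,Y)^\vee$ embeds in $\Ext^*_A(Y,N)_\fp$ for all $Y\in\gp$. By Lemmas~\ref{le:count} and \ref{le:finite}, the object $X$ is $\fp$-finite.

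Suppose $X$ is $\fp$-finite. The displayed isomorphism follows from Theorem~\ref{thm:pro}, and it is natural in $X$ for morphisms in $\sfD$. The left side inverts the morphisms $\Si^{-|r|}X\to X$ given by $r\notin\fp$, and hence so does the right side. So both functors, and the isomorphism between them, descend to $\sfD_\fp$.

To obtain a Serre dual it suffices to show that $T_\fp X$, which lies in $\gam_\fp\sfT$, is compact in $\sfT_\fp$. By (K2) we may replace $X$ by $K\otimes_AX$, and so assume that a power of $\fq$ annihilates $X$. Then $H^*(\nu_nX)$ is finitely generated over $A_\fq$. Hence $(\nu_nX)_\fp$ is finitely built from objects $M_\fp$ with $M\in\mod A$, and is compact in $\sfT_\fp$. Theorem~\ref{thm:pro} with $Y=X$ shows that $h_X(\theta_n)$ is injective for $n\gg0$. By Lemma~\ref{le:split}, the object $T_\fp X$ is a summand of $\Si^{-d}(\nu_nX)_\fp$, as required.

It follows from this and Lemma~\ref{le:finite} that all objects have Serre duals if and only if all graded morphism modules have finite length. Assume this holds. The duals define an endofunctor of $\gp^\natural$, which is fully faithful by Matlis duality. It is essentially surjective provided each functor $\Ext^*_A(-,Y)^\vee$ is corepresentable, for then $Y$ is the Serre dual of the corepresenting object.

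To verify corepresentability we may replace $k$ by $k_\fq$, as this does not change $\sfD_\fp$. By (K1) and (K2), each object of $\gp$ is then a summand of one with finite length cohomology. On complexes with finite length cohomology, $\cHom_k(-,E)$ is a duality between $A$ and $A^\op$. It is $R$-linear, by Lemma~\ref{le:action} and the isomorphism
\[
\cHom_k(B\otimes_AY,E)\cong\cHom_{A^\op}(B,\cHom_k(Y,E))\,.
\]
So the opposite of $\gp^\natural$ is the corresponding category for $A^\op$. That category has Serre duals by what has been proved, which is the desired conclusion.
\end{proof}

\subsection*{Gorenstein algebras}
We first return to the setting of \cite{BIKP}. As there, $\uGProj A$ is the stable category of Gorenstein projective modules, with morphisms $\uHom_A$, and $\GP$ denotes Gorenstein projective approximation.

\begin{corollary}
\label{cor:stable}
Let $k$ be a field, $A$ a Gorenstein algebra, $R^0=k$, and $\fp\in\Proj R$. For a finite dimensional Gorenstein projective module $X$, there is an isomorphism
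\[
\Hom_R(\Ext^*_A(X,-),I(\fp))\cong\uHom_A(-,\Omega^d\gam_\fp\GP\nu X)
\]
of functors on $\uGProj A$ if and only if the $R_\fp$-module $\Ext^*_A(X,A/\rad A)_\fp$ is finitely generated.
\end{corollary}

\begin{proof}
Since $R^{\geqslant1}$ annihilates $A$, one has $A_\fp=0$ in $\sfT$. So $Y\mapsto(\lambda Y)_\fp$ defines an exact, $R$-linear, coproduct preserving functor $\uGProj A\to\sfT_\fp$. It takes the finite dimensional modules to compact generators, and $\uHom^*_A(X,Y)_\fp\cong\Ext^*_A(X,Y)_\fp$ because the two theories agree in positive degrees. It therefore restricts to an equivalence $(\uGProj A)_\fp\simeq\sfT_\fp$. The image of $\GP\nu X$ is $(\nu X)_\fp$, as the kernel of the approximation has finite projective dimension. Now apply Theorem~\ref{thm:main2}.
\end{proof}

Over a general base set $\omega_{A/k}:=\Hom_k(A,k)$. The hypotheses below hold whenever $A$ is a Gorenstein $k$-algebra in the sense of \cite[\S4]{IK} and $A_\fq\ne0$.

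\begin{corollary}
\label{cor:base}
Suppose $k_\fq$ is Gorenstein of dimension $c$, and the right $A$-module $\omega_{A/k}$ has finite projective dimension. Then $X\in\sfD$ is $\fp$-finite if and only if
\[
T_\fp X\cong\Si^{c-d}\gam_\fp(\omega_{A/k}\lotimes_AX)\,.
\]
For such $X$ the isomorphism can be chosen natural.
\end{corollary}

\begin{proof}
Represent $\omega_{A/k}\lotimes_AX$ by a bounded complex $N$, and let $C$ be the extended \v{C}ech complex of $k_\fq$ on generators of $\fq$. Then $E\simeq\Si^cC$, so
\[
\nu X\simeq E\lotimes_kN\simeq\Si^cC\otimes_kN\,.
\]
The functor $\gam_\fp$ annihilates $N_\fq[1/a]$ for $a\in\fq$, and inverts $N\to N_\fq$. Therefore $\gam_\fp\nu X\cong\Si^c\gam_\fp N$, and Theorem~\ref{thm:main2} applies.
\end{proof}

\subsection*{The \textup{(Fg)} condition}
Over a field, $A$ satisfies (Fg) with respect to $R$ if $\Ext^*_A(M,M)$ is finitely generated over $R$ for all $M\in\mod A$. Local duality characterises this condition.

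\begin{corollary}
Let $k$ be a field and $R^0=k$. The following are equivalent.
\begin{enumerate}[\quad\rm(1)]
\item $A$ satisfies {\rm(Fg)} with respect to $R$.
\item $\gp^\natural$ has a Serre functor for every homogeneous prime $\fp$.
\item $\gp^\natural$ has a Serre functor for $\fp=R^{\geqslant1}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Given Theorem~\ref{thm:main1}, only (3)$\Rightarrow$(1) needs proof. Under (3), the module $\Ext^*_A(K\otimes_AM,K\otimes_AM)$ is finitely generated. Remove the cones in either variable one at a time. At each step one has a bounded below module $H$ and an element $r$ of positive degree such that $H/rH$ embeds, up to a shift, in the module from the previous step. So $H$ is finitely generated, by the graded Nakayama lemma.
\end{proof}

\section{Examples}

The first two examples show that the finiteness condition cannot be omitted, even for self-injective algebras.

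\begin{example}
\label{ex:klein}
Let $A$ be the group algebra of $\mathbb Z/2\times\mathbb Z/2$ over a field $k$ of characteristic two. Its cohomology ring $k[u,v]$ is a subalgebra of $\HH^*(A/k)$. Take $R=k[u]$ and $\fp=0$. All hypotheses of \cite[Theorems~1.1 and 1.2]{BIKP} hold. Moreover $\gp=\sfD_\fp$, the functor $\gam_\fp$ is localisation, $d=1$, and $\nu k=k$. For $X=Y=k$, both theorems assert that
\[
\Hom_{k[u]}(k[u,v],k[u^{\pm1}])\cong\prod_{i\ge0}k
\]
is isomorphic to the part of $k[u^{\pm1},v]$ in degree $-1$. The first space has uncountable dimension, and the second has countable dimension.

The step that fails is in the proof of \cite[Theorem~5.1]{BIKP} for a closed point $\fm$. There $\uHom_A(Y,\gam_\fm N)$ is identified with $\uHom_A(Y,N)$ when $Y$ is $\fm$-local and $\fm$-torsion. This is valid if the stable category has no nonzero $R^{\geqslant1}$-torsion objects, which is the case under (Fg). In the present example it fails for $N=\Omega k$ and $Y=k_\fm$.
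\end{example}

\begin{example}
\label{ex:tensor}
Let $A'$ be any finite dimensional algebra over a field $k$, and set $A:=k[\varepsilon]\otimes_kA'$, where $\varepsilon^2=0$. Let $\chi\in\HH^2(k[\varepsilon]/k)$ be the periodicity class, and take $R=k[\chi]$ and $\fp=0$. View $M,N\in\mod A'$ as $A$-modules on which $\varepsilon$ acts as zero. Then
\[
\Ext^*_A(M,N)\cong\Ext^*_{k[\varepsilon]}(k,k)\otimes_k\Ext^*_{A'}(M,N)
\]
is free over $R$, of rank $2\dim_k\Ext^*_{A'}(M,N)$. So $M$ has a Serre dual in $\gp^\natural$ precisely when its projective dimension over $A'$ is finite, and the dual is then $\Si^{-1}\nu M$. When $A'$ is not Gorenstein, this gives nonzero instances of local duality over an algebra that is not Gorenstein.

Now take $A'=k\langle a,b\rangle/(a^2,b^2,ab+qba)$, where $q\in k^\times$ is not a root of unity. Then $A$ is self-injective. By \cite{BGMS} the algebra $\HH^*(A'/k)$ is finite dimensional, so $\tilde R:=k\oplus\HH^{\geqslant1}(A/k)$ is finite over $k[\chi]$. Thus $\tilde R[\chi^{-1}]$ is the finite product of the graded artinian rings $\tilde R_\fm$, for $\fm\in\Proj\tilde R$. Since $\Ext^*_A(k,k)$ has infinite rank over $k[\chi]$, there is an $\fm$ for which $k$ lies in $\gamma_\fm(\sfD)$ and is not $\fm$-finite. It has no Serre dual. So taking the largest possible ring of operators does not restore unconditional duality.
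\end{example}

\begin{example}
Let $G$ be a finite flat group scheme over any commutative noetherian ring $k$. Let $A$ be its group algebra and $R=H^*(G,k)$. Van der Kallen \cite{vdK} proved that $H^*(G,C)$ is a finitely generated $k$-algebra for each finitely generated commutative $G$-algebra $C$. Applied to $k$ and its square zero extensions, this shows that $R$ is finitely generated and that $H^*(G,M)$ is a finitely generated $R$-module for $M\in\mod A$.

Let $X$ be a lattice, that is, a module in $\mod A$ that is projective over $k$. Then $\Ext^*_A(X,M)\cong H^*(G,\Hom_k(X,M))$, so $X$ is $\fp$-finite for every $\fp$. The $A$-module $\omega_{A/k}$ is projective, since $A$ is a Hopf algebra. Thus Theorem~\ref{thm:main2} gives a natural isomorphism
\[
T_\fp X\cong\Si^{-d}\gam_\fp(E\otimes_k\omega_{A/k}\otimes_AX)\,.
\]

When $k$ is regular, lattices generate $\sfD$, and so all objects are $\fp$-finite. By Corollary~\ref{cor:base}, the functor $\Si^{c-d}\omega_{A/k}\otimes_A-$ is then a Serre functor on $\gp$, where $c=\dim k_\fq$. For instance, let $G$ be a finite group and $\fp$ a homogeneous prime of $H^*(G,\mathbb Z)$ containing a prime number. Then $\gamma_\fp(\sfD^{\mathrm b}(\mod\mathbb ZG))$ has Serre functor $\Si^{1-d}$, where $d$ is the Krull dimension of $H^*(G,\mathbb Z)/\fp$.
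\end{example}

\end{document}
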